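\documentclass[prb,twocolumn,floatfix,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\Hph}{H_{\mathrm{ph}}}
\newcommand{\vac}{\mathrm{vac}}

\begin{document}

\title{Vibronic bounds on the Zeeman effect of double acceptors:
a test for the Si:B$^+$ ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetry fixes the form of the Zeeman effect of an acceptor binding
two holes, but not its size. Jahn-Teller coupling, which can make
$\Gamma_1$ the ground state, might also quench the splitting of a
degenerate ground state and so disguise it as $\Gamma_1$. We prove that
this does not happen for linear coupling of any strength to one $e$ and
one $t_2$ mode. A $\Gamma_5$ ground level keeps more than $1/2$ of its
$g$-factor, and a $\Gamma_3$ ground level splits in second order. In
the spherical approximation a $\Gamma_3+\Gamma_5$ ground level keeps
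more than $3/4$ of its splitting, and the ground state is $\Gamma_1$
whenever the exchange splitting is at most four times the Jahn-Teller
energy; the factor four is optimal. The $g$-factor bounds extend, with
smaller constants, to a band of acoustic phonons. Applied to tunneling
data on Si:B$^+$, they exclude the spherical quintet under stated
assumptions, but not $\Gamma_5$.
\end{abstract}

\maketitle

\section{Introduction}

Boron in silicon can hold a second hole, with a binding energy of about
2~meV \cite{burger84}. In the resulting B$^+$ ion, as in a neutral
double acceptor, the two holes can form a $\Gamma_1$, a $\Gamma_3$ or a
$\Gamma_5$ level. Which is lowest depends on a competition between
exchange and coupling to the lattice. The answer matters for the
read-out of acceptor spins, which proceeds through the doubly occupied
state \cite{heijden17}.

Smit, Rogge, Caro and Klapwijk \cite{smit03} derived the
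symmetry-allowed Zeeman pattern of each level. They found that a
tunneling resonance which shifts without visibly splitting
\cite{caro03} agrees best with $\Gamma_1$. As they noted, this
conclusion is conditional. Group theory leaves the Zeeman parameters
undetermined, and a degenerate level with small parameters would look
the same. The large linear term in the measured shift was also left
unexplained.

This paper has two aims. First, we include the lattice and prove lower
bounds on the Zeeman parameters of a degenerate ground level, valid at
every coupling strength, along with explicit conditions for a
$\Gamma_1$ ground state. The bounds express a simple fact: before the
lattice can quench the moment of a degenerate level, it has pushed
another level below it. Second, we use them to turn the linear term in
the measured shift into a test of the ground state.

\section{Background}

Two equivalent $\Gamma_8$ holes span
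$\{\Gamma_8\times\Gamma_8\}=\Gamma_1+\Gamma_3+\Gamma_5$
\cite{kartheuser73}. Hund's rule favors the quintet
$\Gamma_3+\Gamma_5$. Ham and Leung \cite{ham93} showed that dynamic
Jahn-Teller coupling can bring $\Gamma_1$ below it. That mechanism is
the one studied here.

Vibronic coupling also multiplies electronic operators by reduction
factors. For an ordinary orbital triplet, the factor for the orbital
moment vanishes at strong coupling \cite{ham65}. Reduction factors for
a single $\Gamma_8$ particle are computed in
Ref.~\onlinecite{iwahara17}. We know of no coupling-independent lower
bound for the two-hole levels.

Comparison of centrifugal terms has been used to restrict the ground
state of a Renner-Teller model \cite{herman09}, and recently to prove
the level ordering of the $E\otimes e$ model at all couplings
\cite{iwahara26}. Our first step is of that kind. More is needed here,
because the lowest levels of a double acceptor do cross.

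On the experimental side, the two-hole spectrum of one boron atom has
been measured in a transistor \cite{heijden17}. Local fields split the
$\Gamma_8$ quartet in that device, so the site is not tetrahedral, but
the experiment provides $g$-factors for the doubly occupied acceptor.

\section{Double acceptors coupled to the lattice}

\subsection{The Hamiltonian}

The five quadrupole operators of a $\Gamma_8$ hole can be normalized to
$\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$. We let $a=1,2$ stand
for $x^2-y^2$, $3z^2-r^2$ and $a=3,4,5$ for $yz$, $zx$, $xy$. If
$|0\rangle$ is the $\Gamma_1$ state, the states
$|a\rangle=(\gamma_a\otimes1)|0\rangle=(1\otimes\gamma_a)|0\rangle$
span $\Gamma_3$ and $\Gamma_5$. The anticommutation rule gives
\begin{equation*}
 Q_a\equiv\tfrac12(\gamma_a\otimes1+1\otimes\gamma_a)
 =|0\rangle\langle a|+|a\rangle\langle0|.
\end{equation*}
With $\hbar=1$, linear coupling to one $e$ and one $t_2$ mode is
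described by
\begin{equation}
 H=\Hph+\sum_{a=0}^5\epsilon_a|a\rangle\langle a|
   -\sum_{a=1}^5v_a(c_a+c_a^\dagger)Q_a ,
 \label{eq:H}
\end{equation}
where $\Hph=\sum_a\omega_ac_a^\dagger c_a$ and
$c_a+c_a^\dagger=\sqrt2\,x_a$. The parameters $\epsilon_a$,
$\omega_a>0$ and $v_a>0$ carry the label $E$ for $a=1,2$ and $T$ for
$a=3,4,5$, and are otherwise arbitrary. The two-hole Jahn-Teller
energies are $\lambda_a=v_a^2/\omega_a$.

$H$ is invariant under $O(2)\times O(3)$, acting jointly on the $x_a$
and the $|a\rangle$. In the \emph{spherical approximation} the $E$ and
$T$ parameters are equal and the group is $O(5)$. We reserve the word
quintet for the $\Gamma_3+\Gamma_5$ level of that case.

Let $L_{ab}=|a\rangle\langle b|-|b\rangle\langle a|$. For a field
$\mcB$ along $[001]$ the linear Zeeman term is, with a suitable choice
of signs of the basis states,
\begin{equation}
 \begin{split}
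 H_Z&=i\mcB\,(m_+L_{15}+m_-L_{34}),\\
 m_\pm&=\mu_B\left(\tfrac32g_{3/2}\pm\tfrac12g_{1/2}\right).
 \end{split}
 \label{eq:HZ}
\end{equation}
Here $g_{3/2}$ and $g_{1/2}$ are the one-hole $g$-factors in a rigid
lattice.

\subsection{Possible ground levels}

Let $E$ be the lowest eigenvalue of $H$, and put $K=H-E\ge0$ and
$\eta_a=\epsilon_a-E$. The state $|a,\vac\rangle$ has mean energy
$\epsilon_a$ and is not an eigenstate, so $\eta_a>0$. The electronic
components of a ground state therefore obey
$\psi_a=\sqrt2\,v_a(\Hph+\eta_a)^{-1}x_a\psi_0$. Thus $\psi_0\neq0$,
and ground levels can be labeled by the degrees $(l_E,l_T)$ of the
spherical harmonics in $\psi_0$.

In the occupation number basis, $H$ has nonpositive off-diagonal
elements. It connects all states that share the five parities
$(-1)^{c_a^\dagger c_a}(1-2|a\rangle\langle a|)$. By the
Perron-Frobenius theorem, the lowest state of each parity class is
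unique and has positive coefficients. No label therefore occurs twice
at energy $E$.

Now single out one mode, of dimension $N=2$ or $3$ ($N=5$ in the
spherical approximation). We drop its label, write $x_a=rn_a$, and
mark the other mode, if there is one, by a prime. A state belonging to
a harmonic $Y(\mathbf n)$ of degree $l$ has the form
\begin{equation}
 \Phi=Yf+\sum_a\big(h\,Yn_a+k\,r\partial_aY\big)|a\rangle .
 \label{eq:form}
\end{equation}
The sum runs over the chosen mode, and $f$ collects all other
electronic components. The real amplitudes $f,h,k$ depend on $r$ and on
the primed coordinates. With $\Lambda=l(l+N-2)$ and $w=\omega/2r^2$,
angular integration gives the density $f^2+h^2+\Lambda k^2$ and the
centrifugal energy density
\begin{equation*}
 w\big[\Lambda f^2+(\Lambda+N-1)h^2-4\Lambda hk
 +\Lambda(\Lambda-N+3)k^2\big].
\end{equation*}
The coupling involves neither $k$ nor $l$. The quadratic form $q_l$ of
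$K$ is therefore
\begin{equation}
 \begin{split}
 q_l={}&q_0[f,h]+\Lambda\langle f,wf\rangle
   +\Lambda\langle h-2k,w(h-2k)\rangle\\
  &+\Lambda\langle k,[A+(\Lambda-N-1)w]k\rangle ,
 \end{split}
 \label{eq:q}
\end{equation}
where $A=\Hph+\eta>0$ acts on functions independent of $\mathbf n$. For
$l\ge2$ we have $\Lambda>N+1$, hence $q_l>q_0\ge0$. A ground state has
$q_l=0$, so $l\le1$ for each mode.

To treat $l=1$ we need a monotonicity property. It follows from an
invariant cone of polynomials, a device also used by Herbst for
correlation inequalities \cite{herbst22}. To a mode with $l=0$ assign
the scalar factor $1$ and the electronic factor $\sum_ax_a|a\rangle$.
To a mode with $Y=n_b$ assign the scalar factor $x_b$ and the
electronic factors $|b\rangle$ and $x_b\sum_ax_a|a\rangle$. Let $\chi$
be the Gaussian vacuum. A \emph{generator} is $\chi\,r^{2i}r'^{2j}$,
with integers $i,j\ge0$, multiplied either by both scalar factors and
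$|0\rangle$, or by the scalar factor of one mode and an electronic
factor of the other. The generators span the sector in question. Let
$C$ be the closed cone of their nonnegative combinations.

Write $H=H_0-V$, with $V$ the last sum in Eq.~(\ref{eq:H}). The
operator $V$ maps generators to nonnegative combinations of generators.
So does $(H_0+z)^{-1}$ for large $z$. Indeed,
\begin{equation*}
 \chi^{-1}\Hph\,\chi=\sum_a\omega_a
 \big(x_a\partial_a-\tfrac12\partial_a^2\big)
\end{equation*}
is triangular in the degree, with nonpositive off-diagonal elements.
The Neumann series for $(H+z)^{-1}$ converges in norm for large $z$, so
this resolvent preserves $C$. Its normalized powers converge to the
projector on the lowest state of the sector, which therefore lies in
$C$. That state has $\psi_0\ne0$, since otherwise $V$ would annihilate
a nonzero element of $C$.

Suppose that $(f,h,k)$ is a ground state with $l=1$. Let
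$(\tilde f,\tilde h)$ be the lowest state with $l=0$ and the same $l'$,
and let its energy be $E+\delta$, $\delta\ge0$. Variation of
Eq.~(\ref{eq:q}) with respect to $k$ gives $2w(h-2k)=(A-2w)k$. Pairing
the equations for $(f,h)$ with $(\tilde f,\tilde h)$ then gives
\begin{equation*}
 -\delta\,\frac{\langle\tilde f,f\rangle+\langle\tilde h,h\rangle}{N-1}
 =\langle\tilde f,wf\rangle+\tfrac12\langle\tilde h,(A-2w)k\rangle .
\end{equation*}
There is no boundary term at $r=0$, because $N\ge2$. Both states lie in
their cones, so the left side is nonpositive and
$\langle\tilde f,wf\rangle>0$. Hence
\begin{equation}
 \langle\tilde h,Ak\rangle<\omega\langle\tilde h,r^{-2}k\rangle .
 \label{eq:wr}
\end{equation}

After division by $\chi$ and the primed scalar factor, $k$ and
$\tilde h/r$ are nonnegative and nondecreasing in both radii.
Integration by parts therefore gives
$\langle\tilde h,Ak\rangle\ge(\eta+l'\omega')\langle\tilde h,k\rangle$.
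The decreasing function $r^{-2}$ has mean $2/(N-1)$ in the weight
$r^Ne^{-r^2}dr$, so Chebyshev's integral inequality gives
$\langle\tilde h,r^{-2}k\rangle\le2\langle\tilde h,k\rangle/(N-1)$.
Equation~(\ref{eq:wr}) becomes
\begin{equation}
 \eta+l'\omega'<\frac{2\omega}{N-1}.
 \label{eq:eta}
\end{equation}
Table~\ref{tab:levels} lists the consequences.

\begin{table}
 \caption{All possible ground levels of Eq.~(\ref{eq:H}), with
 necessary conditions. The last line is for the spherical
 approximation, where the only alternative is $\Gamma_1$.}
 \label{tab:levels}
 \centering
 \begin{tabular}{c|c|l}
 \hline\hline
 $(l_E,l_T)$ & Level & Necessary condition\\
 \hline
 $(0,0)$ & $\Gamma_1$ & \\
 $(1,0)$ & $\Gamma_3$ & $\eta_E<2\omega_E$\\
 $(0,1)$ & $\Gamma_5$ & $\eta_T<\omega_T$\\
 $(1,1)$ & $\Gamma_4+\Gamma_5$ &
   $\omega_E+\eta_T<\omega_T<2\omega_E-\eta_E$\\
 \hline
 $l=1$ & quintet & $\eta<\omega/2$\\
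 \hline\hline
 \end{tabular}
\end{table}

The trial state $(|0\rangle+|a\rangle)/\sqrt2$ with a displaced vacuum
has energy $\frac12(\epsilon_0+\epsilon_a)-\lambda_a$. We conclude that
the ground state is a single $\Gamma_1$ level as soon as, for some $a$,
\begin{equation}
 \lambda_a\ge\tfrac12(\epsilon_0+\epsilon_a)
 -\min(\epsilon_E-2\omega_E,\ \epsilon_T-\omega_T).
 \label{eq:suff}
\end{equation}
We have not excluded $\Gamma_4+\Gamma_5$ in the window
$\omega_E<\omega_T<2\omega_E$. If it occurs, it obeys the same Zeeman
bound as $\Gamma_5$.

\section{Linear Zeeman effect}

The $\Gamma_1$ and $\Gamma_3$ levels have no linear Zeeman effect.
Every other ground level contains orthonormal states $\Phi^b$ that form
a vector under $O(N)$, with $N=3$, or $N=5$ for the quintet. Its
reduction factor $p$ is defined by
\begin{equation*}
 \langle\Phi^c|L_{ab}|\Phi^d\rangle
 =p\,(\delta_{ca}\delta_{bd}-\delta_{cb}\delta_{ad}),
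\end{equation*}
and $p\le1$ because $\|L_{ab}\|=1$. The full rotation generator
$L_{ab}+x_a\partial_b-x_b\partial_a$ has the same matrix with $p$
replaced by $1$. Therefore
\begin{equation}
 \sum_{a,b}\langle\Phi^a|x_a\partial_b-x_b\partial_a|\Phi^b\rangle
 =N(N-1)(1-p).
 \label{eq:sum}
\end{equation}

\subsection{The $\Gamma_5$ and $\Gamma_3+\Gamma_5$ levels}

In the manner of Feynman's single-mode construction \cite{feynman54},
we build a trial state from the exact ground level. We choose the
$O(N)$ scalar $\xi=\sum_bx_b\Phi^b$. The coupling commutes with $x_b$,
so $K\xi=-\omega\sum_b\partial_b\Phi^b$. Averaging
$\langle\xi|K\xi\rangle$ with its complex conjugate and using
Eq.~(\ref{eq:sum}), we find
\begin{equation*}
 \langle\xi|K|\xi\rangle=\tfrac12N\omega\,\big[1-(N-1)(1-p)\big].
\end{equation*}
The left side is nonnegative, and vanishes only if
$\sum_b\partial_b\Phi^b=0$. That is impossible, since the $|0\rangle$
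components of the $\Phi^b$ form a nonzero, smooth, radial vector field.
Thus $p>1-1/(N-1)$, or
\begin{equation}
 p>\tfrac12\quad(\Gamma_5),\qquad p>\tfrac34\quad(\text{quintet}).
 \label{eq:main}
\end{equation}

In a $\Gamma_5$ (or $\Gamma_4+\Gamma_5$) level, the $L_{ab}$ with one
$E$ and one $T$ index vanish by parity. The level splits as
$\Delta E=0,\pm p\,m_-\mcB$ for every field direction. In the quintet
the whole Zeeman matrix is multiplied by $p$, and along $[001]$ we have
$\Delta E=0,\pm p\,m_-\mcB,\pm p\,m_+\mcB$. We conclude that these
splittings cannot be quenched while the level is the ground state,
whatever the parameters in Eq.~(\ref{eq:H}).

\subsection{A band of phonons}

A shallow acceptor couples to a continuum. We replace the chosen mode
by operators $c_a(\omega)$ with a real, square-integrable coupling
$v(\omega)$ and a finite Huang-Rhys factor
$S=\int v^2\omega^{-2}d\omega$. The primed mode may also be a band. We
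assume that the ground eigenspace contains a vector $\Phi^b$. This
holds whenever a ground state overlaps one of the corresponding bare
states $|b,\vac\rangle$.

As in static meson theory \cite{chew56}, commuting $c_a(\omega)$ with
$H$ gives
\begin{equation*}
 c_a(\omega)\Phi^b=v(\omega)(K+\omega)^{-1}Q_a\Phi^b .
\end{equation*}
Define a real signed measure $\mu$ on $z\ge0$ by
\begin{multline*}
 N(N-1)\!\int\!F\,d\mu=\sum_{a\ne b}
 \big[\langle Q_a\Phi^a|F(K)|Q_b\Phi^b\rangle\\
 -\langle Q_b\Phi^a|F(K)|Q_a\Phi^b\rangle\big].
\end{multline*}
Its total variation is at most $2$. Put
\begin{equation*}
 \ell(\omega_1,\omega_2)=\int
 \frac{v(\omega_1)v(\omega_2)\,d\mu(z)}{(z+\omega_1)(z+\omega_2)} .
\end{equation*}
The phonon generator in Eq.~(\ref{eq:sum}) is now
$\int(c_a^\dagger c_b-c_b^\dagger c_a)d\omega$, so
$1-p=\int\ell(\omega,\omega)d\omega$. This already gives $p\ge1-2S$.

To obtain a bound independent of the coupling strength, take real
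square-integrable $u(\omega)$ supported in a compact subset of
$(0,\infty)$. Set $c_b[u]=\int uc_b\,d\omega$ and
\begin{equation*}
 \alpha_u=\sum_bc_b[u]\Phi^b,\qquad
 \beta_u=\sum_bc_b^\dagger[u]\Phi^b .
\end{equation*}
Then $K(\alpha_u+\beta_u)=\beta_{\omega u}-\alpha_{\omega u}$. The
symmetric form
$G(u,\tilde u)=\mathrm{Re}\langle\alpha_u+\beta_u|K|
\alpha_{\tilde u}+\beta_{\tilde u}\rangle$
is nonnegative, and the commutation relations give
\begin{equation*}
 \begin{split}
 G(u,u/\omega)&=\|\beta_u\|^2-\|\alpha_u\|^2\\
 &=N\big[\|u\|^2-(N-1)\langle u,\ell u\rangle\big].
 \end{split}
\end{equation*}
Apply this to $e^{-t/\omega}u$ and integrate over $t>0$. The left side
becomes $G(u,u)/2\ge0$, so
\begin{multline}
 (N-1)\iint\frac{2\omega_1\omega_2}{\omega_1+\omega_2}\,
 u(\omega_1)\,\ell(\omega_1,\omega_2)\,u(\omega_2)\,d\omega_1d\omega_2\\
 \le\int\omega u^2d\omega .
 \label{eq:band}
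\end{multline}

Change variables to $s=\omega^2$, and let $\rho(s)=v^2/2$ and
$\varphi(s)=vu/2$. Define
\begin{equation*}
 W(\nu)=\int\frac{\rho\,ds}{(s+\nu^2)^2},\qquad
 \hat\varphi(\nu)=\int\frac{\varphi\,ds}{s+\nu^2},
\end{equation*}
and $M(\nu)=(4/\pi)\int\nu^2(z^2+\nu^2)^{-1}d\mu(z)$. We use the
integral
\begin{multline*}
 \int_0^\infty\frac{\nu^2\,d\nu}
 {(z^2+\nu^2)(\omega_1^2+\nu^2)(\omega_2^2+\nu^2)}\\
 =\frac{\pi}{2(z+\omega_1)(z+\omega_2)(\omega_1+\omega_2)} .
\end{multline*}
It turns the expression for $1-p$ and Eq.~(\ref{eq:band}) into
\begin{gather*}
 1-p=\int_0^\infty MW\,d\nu,\\
 (N-1)\int_0^\infty M\hat\varphi^2\,d\nu
 \le\int\frac{\varphi^2}{\rho}\,ds\equiv\kappa .
\end{gather*}
By the Cauchy-Schwarz inequality $\hat\varphi^2\le\kappa W$, and
$\int|M|W\,d\nu\le2S$. Dominated convergence therefore extends the
inequality to every $\varphi$ with finite $\kappa$. If $\varphi$ can be
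chosen so that $\hat\varphi=\sqrt W$, then
\begin{equation}
 p\ge1-\frac{\kappa}{N-1}.
 \label{eq:kappa}
\end{equation}
The number $\kappa$ is unchanged when $v$ is multiplied by a constant
or the frequencies are rescaled. It depends only on the shape of the
band.

Deformation potential coupling of a hydrogenic orbital to acoustic
phonons with one sound velocity gives
$v^2\propto\omega^3/(1+\omega^2/\omega_0^2)^4$. We may take
$\rho=s^{3/2}/(1+s)^4$. Contour integration gives
\begin{equation*}
 \int\frac{\rho\,ds}{s+\nu^2}
 =\frac{\pi}{16}\frac{1+4\nu+\nu^2}{(1+\nu)^4},\qquad
 W=\frac{\pi}{16}\frac{5+\nu}{(1+\nu)^5}.
\end{equation*}
The function $\sqrt W$ is analytic for $\mathrm{Re}\,\nu\ge0$ and
decays as $\nu^{-2}$. By Cauchy's formula it equals $\hat\varphi$, with
$2\pi^2\varphi^2=|W|-\mathrm{Re}\,W$ evaluated at $\nu=i\sqrt s$.
Writing $R=[(s+13)^2-144]^{1/2}$, we get
\begin{equation*}
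 \kappa=\frac1{32\pi}\int_0^\infty\!\frac{ds}{s^{3/2}}
 \left[72-\frac{64}{1+s}-\frac{144(1+s)}{s+13+R}\right].
\end{equation*}
Now $R\le s+13-40/(s+5)$, since the squares of the two sides differ by
$[8-40/(s+5)]^2$. The bracket is therefore at most
$24/(s+3)+840/(s+15)-64/(s+1)$. Integration gives
\begin{equation*}
 \kappa\le2-\frac1{4\sqrt3}-\frac7{4\sqrt{15}}<1.41 .
\end{equation*}
For this band, at any coupling strength,
\begin{equation}
 p>0.29\quad(\Gamma_5),\qquad p>0.64\quad(\text{quintet}).
 \label{eq:acoustic}
\end{equation}

\section{Quadratic Zeeman effect}

We return to Eq.~(\ref{eq:H}). Suppose that the ground eigenspace is a
$\Gamma_3$ doublet $\Phi^1,\Phi^2$ and that the field is along $[001]$.
One-hole terms quadratic in $\mcB$ are combinations of the identity and
the $Q_a$. By parity they do not split the doublet, and the
second-order matrix of $H_Z$ is diagonal, with no cross terms between
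$L_{15}$ and $L_{34}$. By $O(2)$ symmetry, $L_{34}$ shifts both states
equally. With $X[\psi]=\langle\psi|K^{-1}|\psi\rangle$, the splitting
is thus
\begin{equation*}
 \delta E=m_+^2\mcB^2\big(X[L_{15}\Phi^1]-X[L_{15}\Phi^2]\big).
\end{equation*}

Decompose the $O(2)$ tensor $L_{a5}\Phi^b$ into its trace $\psi_+$, its
antisymmetric part $\psi_-$, and a traceless symmetric part. The last
contributes equally to the two terms, so
$\delta E=\frac14m_+^2\mcB^2(X[\psi_+]-X[\psi_-])$. From
Eq.~(\ref{eq:form}) with $Y=n_b$ and $f_5=\langle5|f\rangle$,
\begin{align*}
 \psi_+&=f_5\,(n_1|1\rangle+n_2|2\rangle)-(h+k)|5\rangle,\\
 \psi_-&=f_5\,(n_2|1\rangle-n_1|2\rangle).
\end{align*}
States with the angular form of $\psi_-$ are annihilated by $V$, so
$X[\psi_-]$ can be computed with $H_0-E$ in place of $K$. For $\psi_+$
we use
\begin{equation*}
 X[\psi_+]=\sup_\zeta\big(2\,\mathrm{Re}\langle\zeta|\psi_+\rangle
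 -\langle\zeta|K|\zeta\rangle\big)
\end{equation*}
and keep only those $\zeta$ without a $|0\rangle$ component, for which
$\langle\zeta|V|\zeta\rangle=0$. This yields
\begin{equation*}
 X[\psi_+]\ge X[\psi_-]+\langle h+k,(\Hph+\eta_T)^{-1}(h+k)\rangle .
\end{equation*}
The vacuum amplitude of $h+k$ is $2\sqrt Z$, where
$Z=|\langle1,\vac|\Phi^1\rangle|^2>0$ is the zero-phonon weight. Using
Table~\ref{tab:levels}, we find to second order
\begin{equation}
 \delta E\ge\frac{Z\,m_+^2\mcB^2}{\epsilon_T-\epsilon_E+2\omega_E}.
 \label{eq:G3}
\end{equation}
It follows that, for $m_\pm\neq0$, $\Gamma_1$ is the only ground level
that remains unsplit to second order. Unlike Eq.~(\ref{eq:main}), this
bound contains a factor $Z$ for which we have no uniform estimate.

\section{Spherical approximation}

With equal $E$ and $T$ parameters we can locate the level inversion
much more closely than in Eq.~(\ref{eq:suff}). Let
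$\Delta=\epsilon_0-\epsilon$ be the exchange splitting, and set
$\epsilon=0$ and $\omega=1$. For small $\lambda$ and
$\Delta=O(\lambda)$, ordinary perturbation theory puts $\Gamma_1$ at
$\Delta-5\lambda+O(\lambda^2)$ and the quintet at
$-\lambda+O(\lambda^2)$. The weak-coupling crossing is thus at
$\Delta=4\lambda$. We show that $\Delta\le4\lambda$ guarantees a
$\Gamma_1$ ground state at every coupling.

Suppose instead that $\Delta\le4\lambda$ and that a quintet is a ground
level. Then $0<\eta<\frac12$ by Eq.~(\ref{eq:eta}). Put
$D=\Delta+\eta$ and $e=\lambda-\eta$.

On $O(5)$ scalars, $K$ is tridiagonal in the phonon number. Its
diagonal is $D,\,1+\eta,\,2+D,\,3+\eta,\dots$, and its squared
off-diagonal elements are $5\lambda,\,2\lambda,\,7\lambda,\dots$. Since
$K\ge0$, its finite sections are positive definite. Hence
\begin{equation*}
 D>\cfrac{5\lambda}{1+\eta-\cfrac{2\lambda}{2+D-7\lambda/(3+\eta)}}\ ,
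\end{equation*}
with all denominators positive. Using $D\le4\lambda+\eta$ and
$7/(3+\eta)>2$, we obtain
\begin{equation}
 4\lambda+\eta\ge D>\frac{5\lambda}{1+y},\qquad
 y=\eta-\frac{2\lambda}{2+2\lambda+\eta}.
 \label{eq:D}
\end{equation}

We claim that Eq.~(\ref{eq:D}) implies $e<2$ and
\begin{equation}
 \theta\equiv D-\frac{6\lambda}{2-e}>\max(0,e/\eta).
 \label{eq:theta}
\end{equation}
For $e\le0$ this follows from $D>5\lambda/(1+\eta)>3\lambda$. For $e>0$
we fix $\eta$ and vary $\lambda$. Equation~(\ref{eq:D}) requires
$y>e/(4\lambda+\eta)$. The left side decreases with $\lambda$ and the
right side increases. At $e=\frac32\eta^2$ they equal
\begin{equation*}
 \frac{3\eta^3}{2+3\eta+3\eta^2}\quad\text{and}\quad
 \frac{3\eta}{10+12\eta}.
\end{equation*}
The first is the smaller, because $12\eta^3+7\eta^2<2+3\eta$. So
$e<\frac32\eta^2$.

Next, $\theta-e/\eta>\lambda F$, where
\begin{equation*}
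 F=\frac5{1+y}-\frac6{2-e}-\frac1\eta+\frac1\lambda .
\end{equation*}
For $0\le e\le\frac32\eta^2$ we have $y>0$ and
$|dy/d\lambda|\le1/(4\lambda)$. Therefore
$dF/d\lambda\le5/(4\lambda)-\frac32-1/\lambda^2<0$, and it suffices to
check $F>0$ at $e=\frac32\eta^2$. There $y\le3/34$, so the first term
of $F$ is at least $170/37>4.59$. The terms subtracted from it add up
to $6/(2-\frac32\eta^2)+3/(2+3\eta)$. This is convex in $\eta$, with
values $9/2$ at $\eta=0$ and $414/91<4.55$ at $\eta=\frac12$.
Equation~(\ref{eq:theta}) follows.

Now expand the quintet state $\Phi^b$ in the phonon number $n$. With
$P=\sum_ac_a^\dagger c_a^\dagger$, its terms for odd $n$ are
$U_nP^{(n-1)/2}c_b^\dagger|0,\vac\rangle$. For even $n$ they are
\begin{equation*}
 k_nP^{n/2}|b,\vac\rangle
 +(U_n-k_n)P^{n/2-1}c_b^\dagger\sum_ac_a^\dagger|a,\vac\rangle ,
\end{equation*}
with $k_0=U_0$. Since $U_n$ is the coefficient of $(c_b^\dagger)^n$, we
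have $0<U_n\le1/\sqrt{n!}$. For even $n$ the eigenvalue equation reads
$(n+\eta)k_n=vU_{n+1}$ and
\begin{equation*}
 (n+\eta)U_n=v[U_{n-1}+(n+1)U_{n+1}],
\end{equation*}
with $U_{-1}=0$. In particular $k_n>0$. For odd $n$ it reads
\begin{equation*}
 (n+D)U_n=v[U_{n-1}+(n+5)U_{n+1}-4k_{n+1}].
\end{equation*}

For $n\ge1$ let $(d_n,b_n)=(n-e,\,n+1)$ when $n$ is even and
$(n+\theta,\,n+5)$ when $n$ is odd. All $d_n$ are positive. For even
$n$, $d_n+\lambda b_n/d_{n+1}\le n+\eta$ because $\theta>0$. For odd
$n$, $d_n+\lambda b_n/d_{n+1}\le n+D$ because $(n+5)/(n+1-e)$ is
largest at $n=1$. The numbers $t_n=d_nU_n-vU_{n-1}$ thus obey
\begin{equation*}
 t_n\le\frac{vb_n}{d_{n+1}}\,t_{n+1}.
\end{equation*}
The prefactor is bounded and $t_n$ decays faster than any exponential,
so $t_1\le0$. With $\eta U_0=vU_1$ this gives
$\eta(1+\theta)\le\lambda$, that is, $\theta\le e/\eta$. This
contradicts Eq.~(\ref{eq:theta}).

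In the other direction, let $\Delta>4\lambda$. Dropping the phonon
energy of $\psi_0$ and completing the square gives
\begin{equation*}
 \langle H\rangle\ge\sum_{a=1}^5
 \langle\psi_a|\Hph-2\lambda r^2/\Delta|\psi_a\rangle .
\end{equation*}
In a scalar state each $\psi_a$ is a harmonic of degree one, on which
this oscillator is bounded below by
$\frac72\sqrt{1-4\lambda/\Delta}-\frac52$. For $\Delta\ge49\lambda/6$
the bound is nonnegative, whereas $E<0$.

We conclude that, for every ratio $\lambda/\omega$, the ground level is
\begin{equation}
 \begin{array}{ll}
 \Gamma_1 &\text{if }\Delta\le4\lambda,\\[2pt]
 \text{the quintet}\quad &\text{if }\Delta\ge\frac{49}{6}\lambda .
 \end{array}
 \label{eq:window}
\end{equation}
The weak-coupling energies show that $4$ cannot be replaced by a larger
constant. We do not claim that $49/6$ is optimal, or that there is only
one crossing in between.

\section{Application to B$^+$}

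A tunneling resonance measures the addition energy
$E(\mathrm B^+)-E(\mathrm B^0)$. As is familiar from quantum dots
\cite{hanson07}, both charge states contribute to its field dependence.
The analysis of Ref.~\onlinecite{smit03} assigns the shift to B$^+$
alone. At low temperature and along $[001]$, the linear coefficient is
in fact
\begin{equation}
 \sigma=m(\mathrm B^0)-m(\mathrm B^+),
\end{equation}
where $m$ is the moment of the lowest Zeeman sublevel. The measured
B$^0$ values $g_{3/2}=1.12$ and $g_{1/2}=1.04$ \cite{merlet75} give
$m(\mathrm B^0)=1.68\,\mu_B$. An upward linear shift is therefore
expected even for a $\Gamma_1$ ground state.

For $\Gamma_5$ and the quintet, $m(\mathrm B^+)$ equals $p\,m_-$ and
$p\,m_+$, respectively. Without a lower bound on $p$, either level
could have the same slope as $\Gamma_1$. Equations~(\ref{eq:main}) and
(\ref{eq:acoustic}) instead give the three disjoint ranges of
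Table~\ref{tab:slopes}. There we have estimated $m_+=2.20\,\mu_B$ and
$m_-=1.16\,\mu_B$ from the B$^0$ $g$-factors. If these are already
vibronically reduced, the true $m_\pm$ are larger and the upper limits
remain valid.

\begin{table}
 \caption{Range of the linear shift $\sigma/\mu_B$ of the B$^+$
 resonance, for any strength of the vibronic coupling.}
 \label{tab:slopes}
 \centering
 \begin{tabular}{l|c|c}
 \hline\hline
 Ground level & Single modes & Acoustic band\\
 \hline
 $\Gamma_1$ or $\Gamma_3$ & $1.68$ & $1.68$\\
 $\Gamma_5$ & $0.52$ to $1.10$ & $0.52$ to $1.35$\\
 quintet & $-0.52$ to $0.03$ & $-0.52$ to $0.28$\\
 \hline\hline
 \end{tabular}
\end{table}

The measured shift is about 1~meV at 14~T and was fitted by
$\mcB(1+\alpha\mcB)$ with $\alpha=0.046~\mathrm T^{-1}$
\cite{smit03,caro03}. Its linear coefficient is thus about
$0.75\,\mu_B$. To identify this with $\sigma$, we assume a tetrahedral
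site, a field-independent emitter level, and that the fit represents
the low-temperature slope.

Under these assumptions the quintet is excluded at every coupling
strength. Even for the acoustic band it would require
$m_+<1.46\,\mu_B$. The $g$-factors $0.85$ and $1.07$ measured on a
doubly occupied boron atom \cite{heijden17} give $m_+=1.81\,\mu_B$, so
the exclusion does not rest on the B$^0$ estimate of $m_+$.

The same data do not establish $\Gamma_1$. The observed slope lies in
the $\Gamma_5$ range, so the presence of a first-order shift is no
argument against that level. On the other hand, local fields in the
heavily doped sample can split the B$^0$ quartet and lower its moment,
which would reduce the slope expected for $\Gamma_1$. A measurement on
an isolated, unstrained acceptor is needed. Its slope would select a
line of Table~\ref{tab:slopes}, and the splitting of Eq.~(\ref{eq:G3})
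would distinguish $\Gamma_3$ from $\Gamma_1$.

\section{Conclusions}

For two $\Gamma_8$ holes coupled linearly to harmonic $e$ and $t_2$
modes, we have proved that a $\Gamma_5$ ground level retains more than
half of its Zeeman splitting, and a spherical quintet more than three
quarters. Bounds independent of the coupling strength persist for a
band of acoustic phonons. In the spherical approximation with a single
frequency, $\Delta\le4\lambda$ guarantees a $\Gamma_1$ ground state,
with an optimal constant. These results make the symmetry analysis of
the Zeeman effect a quantitative test. For B$^+$ it speaks against the
quintet and leaves $\Gamma_5$ as a candidate beside $\Gamma_1$.

\end{document}
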